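# Near-deterministic fusion of redundantly-encoded photonic qubits using ten photons and linear optics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single quantum emitter can produce linear cluster states whose vertices are each spread over several photons, and linear-optical fusion gates can join these states into any graph state. With $m$ photons taken from each of two vertices, the best known logical Bell measurements succeed with probability $1-2^{-m}$, a value widely regarded as the limit of linear optics. Here, we show that five photons per vertex are enough to make the failure probability arbitrarily small. Our gate uses passive optics, on/off detectors and feed-forward, and no ancillary photon. It succeeds with probability at least $1-9/(R+1)$, where $R$ is the number of weak detection rounds allowed in each of its nine steps. Every success is a heralded and exact Bell projection. We also exceed $1-2^{-m}$ with three and four photons per vertex, in the latter case with a single feed-forward step.

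---

Photonic quantum computers and all-photonic repeaters build large entangled states from small ones with fusion gates [1]. In its simplest form, a fusion is a linear-optical Bell measurement on two photons, and it succeeds at most half of the time [2]. Ancillary photons can raise this probability [3, 4], but the number of ancillas in those schemes grows quickly as the failure probability decreases.

A cheaper route is to encode the qubits. Lee, Park, Ralph and Jeong [5] showed that two $m$-photon repetition codes can be measured in the Bell basis with probability $1-2^{-m}$, by fusing their photons in pairs. Hilaire, Vidro, Eisenberg and Economou [6] observed that a single emitter [7] supplies this encoding at every vertex of a linear cluster state. They used the resulting *boosted fusion gate* to generate arbitrary graph states. Their gate succeeds with probability
$$
P_B(m,\eta)=(1-2^{-m})\,\eta^{2m}, \tag{1}
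$$
where $\eta$ is the detection probability of a photon. The failure probability can thus be lowered only by adding photons, each of which can be lost.

The factor $1-2^{-m}$ has since become the benchmark for encoded fusion. Lee, Ralph and Jeong [8] presented it as the limit of linear optics, in an analysis of fixed networks with detectors that resolve up to two photons. Reiß and van Loock [9] proved it for all stabilizer codes and with feed-forward, for schemes composed of two-qubit Bell measurements and single-qubit Clifford operations and Pauli measurements. Tsuboi *et al.* [10] determined how many rounds of pairwise fusions are needed to attain it. Schmidt and van Loock [11] found numerically that a global static interferometer reaches $13/16$ for $m=2$, provided that projections onto arbitrary maximally entangled states count as successes. They left open whether a global *Bell* measurement can beat the pairwise one.

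In this paper, we show that once general feed-forward is allowed, the photon number sets no limit at all for $m\ge5$. We construct a logical Bell measurement on two five-photon repetition codes whose failure probability tends to zero with the number of detection rounds. It uses the same emitted states as Ref. [6]. The idea is to detect the photons one at a time, each detection merging two photons into one. After nine merges, a single photon distinguishes all four logical basis states, and a Bell measurement on a single photon is deterministic.

The optical primitive that we use is known. Tapping a field weakly until one photon is detected was introduced as adaptive absorption [12], and is used under the name of bleeding to generate entangled states [13, 14]. Measurements that proceed in small steps while keeping the hypotheses orthogonal appear in Refs. [15, 16]. Bell analysis that exploits additional modes of a photon appears in Refs. [17, 18], and the probabilistic transfer of two qubits into one photon in Ref. [19]. Our contribution is a finite sequence of merges in which *every* single-photon detection leads to success.

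Section 1 describes the merge of two photons. Section 2 constructs the ten-photon gate and discusses photon loss. Section 3 applies it to graph state generation. The appendices compare it with other schemes and give the variants with fewer photons and fewer rounds.

## 1 Merging photons

### 1.1 Redundantly-encoded vertices and carrier photons

We consider dual-rail photons that are identical apart from the modes they occupy. The allowed operations are passive interferometers with vacuum in their unused ports, delay lines, photodetection and classical feed-forward. We neglect loss until Section 2.4.

In a redundantly-encoded vertex [6], the logical value $x\in\{0,1\}$ is copied onto every photon. A fusion between vertices $A$ and $B$ consumes $m$ photons from each, so its input has the form
$$
|\Psi\rangle=\sum_{x,y\in\{0,1\}}|\Psi_{xy}\rangle\,|x\rangle^{\otimes m}|y\rangle^{\otimes m}. \tag{2}
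$$
The unnormalized vectors $|\Psi_{xy}\rangle$ describe all other systems and are arbitrary. The fusion *succeeds* if it leaves these systems in one of the four states
$$
|\Psi_{00}\rangle\pm|\Psi_{11}\rangle,\qquad |\Psi_{01}\rangle\pm|\Psi_{10}\rangle, \tag{3}
$$
up to normalization, and the detection record says which one. This is a logical Bell measurement.

We label the four branches $xy=00,01,11,10$ by $h=1,2,3,4$ and picture them as the corners of a square. Opposite corners have the same parity $x\oplus y$.

A *carrier* is a set of modes that holds exactly one photon, whose state in branch $h$ is a known unit vector $|\phi_h\rangle$. All we need to know about it is its Gram matrix $\Gamma_{hk}=\langle\phi_h|\phi_k\rangle$. Our Gram matrices are all of the form
$$
[a,b,c,d]=\begin{pmatrix}1&a&0&d\\ a&1&b&0\\ 0&b&1&c\\ d&0&c&1\end{pmatrix}, \tag{4}
$$
where $a,b,c,d$ are the overlaps along the sides $12$, $23$, $34$ and $41$ of the square. Each photon of $A$ is a carrier with matrix $[1,0,1,0]$, and each photon of $B$ is a carrier with matrix $[0,1,0,1]$. Our goal is a carrier with matrix $[0,0,0,0]$, the identity.

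A detection generally multiplies branch $h$ by a known number $D_h$. We call these factors *balanced* if
$$
|D_1|=|D_3|,\qquad |D_2|=|D_4|. \tag{5}
$$
Balanced factors may favor one parity, but they do not distort the superpositions in Eq. (3) beyond a known phase. Products of balanced factors are balanced.

### 1.2 Useful properties

Suppose that real vectors $p_i\in\mathbb R^4$ satisfy $\sum_i p_ip_i^{T}=\lambda\Gamma$ with $\lambda>0$. The four vectors $\lambda^{-1/2}\sum_i p_{i,h}|i\rangle$ then have the same inner products as the $|\phi_h\rangle$. After adding empty modes, the two families are related by a unitary matrix, and every unitary matrix on modes is an interferometer [20]. This gives the following property.

**Property 1.** *If $\sum_i p_ip_i^T=\lambda\Gamma$, an interferometer maps $|\phi_h\rangle$ to $\lambda^{-1/2}\sum_i p_{i,h}|i\rangle$ for all $h$.*

Now take two carriers on disjoint modes, with states $|\phi_h\rangle$ and $|\phi'_h\rangle$ and matrices $\Gamma$ and $\Gamma'$. Choose a finite list of pairs $(p_i,q_i)$ of real vectors such that
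$$
\sum_i p_ip_i^T=\lambda\Gamma,\qquad \sum_i q_iq_i^T=\lambda'\Gamma',\qquad \lambda,\lambda'>0. \tag{6}
$$
One *round* consists of three operations:

1. Tap every mode of the first carrier with reflectivity $t$, and every mode of the second with reflectivity $t'$. The odds $o=t/(1-t)$ and $o'=t'/(1-t')$ are set to $o=\kappa\lambda$ and $o'=\kappa\lambda'$, for some $\kappa>0$.
2. Send the two reflected fields through the interferometers of Property 1 for the $p_i$ and for the $q_i$. Call their output modes $i$ and $i'$.
3. Mix modes $i$ and $i'$ on a balanced beamsplitter, and detect both outputs $(i,\pm)$.

Just before the last operation, the two photons in branch $h$ are in the state
$$
\sqrt{(1-t)(1-t')}\;\Big(|\phi_h\rangle+\sqrt\kappa\sum_i p_{i,h}|i\rangle\Big)\Big(|\phi'_h\rangle+\sqrt\kappa\sum_i q_{i,h}|i'\rangle\Big). \tag{7}
$$
Each carrier holds exactly one photon and is tapped uniformly. Hence zero, one or two photons are detected with probabilities in the ratio $1:(o+o'):oo'$, whatever the input state.

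If no photon is detected, the state is unchanged and we start another round. If two are detected, the merge fails. If exactly one is detected, in output $(i,\pm)$, we stop. By Eq. (7), the remaining photon is then in the state
$$
p_{i,h}|\phi'_h\rangle\pm q_{i,h}|\phi_h\rangle, \tag{8}
$$
up to a factor independent of $h$. The two terms occupy disjoint modes, so these four vectors have the Gram matrix
$$
M_{hk}=p_{i,h}\,p_{i,k}\,\Gamma'_{hk}+q_{i,h}\,q_{i,k}\,\Gamma_{hk}. \tag{9}
$$
Suppose that $M_{hk}=D_hD_k\Gamma''_{hk}$, where the $D_h$ are real and $\Gamma''$ is a Gram matrix with unit diagonal. Then we have obtained a carrier with matrix $\Gamma''$, and branch $h$ has been multiplied by $D_h$. A branch with $D_h=0$ has disappeared, and its carrier state can be chosen freely.

It remains to choose the tap strengths. When $r$ rounds are left, we fix $\kappa$ by $o+o'=2/r$, so that $oo'\le1/r^2$. Let $f_r$ be the probability of failing from that point on, with $f_0=1$. If $f_{r-1}\le1/r$, then
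$$
f_r=\frac{oo'+f_{r-1}}{1+2/r+oo'}\le\frac{1/r^2+1/r}{(1+1/r)^2}=\frac1{r+1}. \tag{10}
$$
Here we used that the first fraction increases with $oo'$, because $f_{r-1}\le1+2/r$. By induction, we obtain our second property.

**Property 2.** *For any list satisfying Eq. (6), two carriers can be merged in at most $R$ rounds with probability at least $R/(R+1)$, for every input state. A successful merge reports an index $i$ and leaves one photon, whose Gram matrix is given by Eq. (9).*

The number of rounds affects only the probability of the merge. Equation (9) is exact for every $R$.

## 2 Ten-photon boosted fusion gate

### 2.1 Four merges

The gate uses the merges listed in Table 1. A row containing $s$ stands for two pairs $(p,q)$, one for each $s=\pm1$. In merge II, the $e_j$ are the standard basis vectors, with indices taken modulo 4.

**Table 1.** The merges. In every row, the factors $D=(D_1,D_2,D_3,D_4)$ are balanced.

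| Merge and inputs $\Gamma$, $\Gamma'$ | $p$ | $q$ | $D$ | Output $\Gamma''$ |
|---|---|---|---|---|
| **I:** $[1,0,1,0]$, $[0,1,0,1]$ | $(1,1,s,s)$ | $(1,s,s,1)$ | $\sqrt2\,(1,s,1,s)$ | $[\frac12,\frac12,\frac12,\frac12]$ |
| **II:** both $[\frac12,\frac12,\frac12,\frac12]$ | $e_j+e_{j+1}$, $j=1,3$ | $e_{j+2}+e_{j+3}$ | $(1,1,1,1)$ | $[\frac12,0,\frac12,0]$ |
| | $e_j+e_{j+1}$, $j=2,4$ | $e_{j+2}+e_{j+3}$ | $(1,1,1,1)$ | $[0,\frac12,0,\frac12]$ |
| **IIIa:** $[\frac12,0,\frac12,0]$, $[1,0,1,0]$ | $(1,-1,s\sqrt3,s\sqrt3)$ | $\sqrt2\,(1,1,0,0)$ | $\sqrt3\,(1,1,1,1)$ | $[0,0,1,0]$ |
| | $(s\sqrt3,s\sqrt3,1,-1)$ | $\sqrt2\,(0,0,1,1)$ | $\sqrt3\,(1,1,1,1)$ | $[1,0,0,0]$ |
| **IIIb:** $[\frac12,0,\frac12,0]$, $[0,1,0,1]$ | $(1,1,s\sqrt2,0)$ | $(1,0,0,1)$ | $(\sqrt2,1,s\sqrt2,1)$ | $[0,1,0,0]$ |
| | $(0,s\sqrt2,1,1)$ | $(1,0,0,1)$ | $(1,s\sqrt2,1,\sqrt2)$ | $[0,1,0,0]$ |
| | $(1,1,0,s\sqrt2)$ | $(0,1,1,0)$ | $(1,\sqrt2,1,s\sqrt2)$ | $[0,0,0,1]$ |
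| | $(s\sqrt2,0,1,1)$ | $(0,1,1,0)$ | $(s\sqrt2,1,\sqrt2,1)$ | $[0,0,0,1]$ |
| **IV:** $[0,1,0,0]$, $[1,0,0,0]$ | $(0,1,1,s)$ | $(1,1,0,s)$ | $(1,\sqrt2,1,\sqrt2)$ | $[0,0,0,0]$ |
| | $(\sqrt2,0,0,0)$ | $(0,0,\sqrt2,0)$ | $(\sqrt2,0,\sqrt2,0)$ | $[0,0,0,0]$ |

We now check Eqs. (6) and (9) for each merge. In Eq. (6), every entry odd in $s$ cancels. In Eq. (9), the entries between opposite corners vanish, and the diagonal gives $D_h^2=p_h^2+q_h^2$, in agreement with the table. Only the four sides remain to be checked.

*Merge I.* The two sums in Eq. (6) are $2[1,0,1,0]$ and $2[0,1,0,1]$. In Eq. (9), $q$ contributes $s$ to the sides $12$ and $34$, and $p$ contributes $s$ to the sides $23$ and $41$. Each side of $M$ therefore equals $s=\frac12D_hD_{h+1}$.

*Merge II.* Each corner belongs to two of the vectors $e_j+e_{j+1}$, and each side to one. Both sums are thus $2[\frac12,\frac12,\frac12,\frac12]$. The vectors $p$ and $q$ are supported on opposite sides. These two sides keep their overlap $\frac12$, and the other two overlaps vanish.

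*Merge IIIa.* The sum of the $pp^T$ has diagonal $2(1+3)=8$, and its entries $12$ and $34$ equal $2(-1+3)=4$. Hence $\lambda=8$, while the $qq^T$ sum to $4[1,0,1,0]$. In the first row, $M_{12}=-1+2\cdot\frac12=0$ and $M_{34}=3$. The sides $23$ and $41$ vanish because they vanish in both inputs. The second row follows by exchanging $(1,2)$ with $(3,4)$.

*Merge IIIb.* The sum of the $pp^T$ has diagonal $2(1+1+2)=8$, and its entries $12$ and $34$ equal $4$. Again $\lambda=8$ and $\lambda'=4$. In every row,
$$
M_{12}=\tfrac12q_1q_2=0,\quad M_{34}=\tfrac12q_3q_4=0,\quad M_{23}=p_2p_3,\quad M_{41}=p_4p_1 .
$$
One of the last two entries is zero. The other equals $s\sqrt2$, which is the product of the two corresponding factors $D_h$.

*Merge IV.* The two sums are $2[0,1,0,0]$ and $2[1,0,0,0]$. The only sides that could survive are $M_{12}=p_1p_2$ and $M_{23}=q_2q_3$, and both vanish in every row.

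In merge III, the vector $q$ alone would reveal the logical value of the unmerged photon. The vector $p$ is biased in the opposite direction by exactly the amount that restores Eq. (5). This compensation is what allows one side of the square to be cleared at every outcome.

Relabeling the corners by a symmetry of the square preserves both the form (4) and the condition (5). We may therefore use rotated and reflected copies of Table 1. A quarter turn exchanges $[\frac12,0,\frac12,0]$ with $[0,\frac12,0,\frac12]$, and also exchanges the matrices of the photons of $A$ and $B$. Moreover, any ordered pair of adjacent sides can be mapped to $(23,12)$. We can summarize the last two merges as follows.

**Property 3.** *Either output of merge II can be merged with a photon of $A$ so that the result is $[1,0,0,0]$ or $[0,0,1,0]$. It can also be merged with a photon of $B$ so that the result is $[0,1,0,0]$ or $[0,0,0,1]$. Any carrier of the first kind can be merged with any carrier of the second kind so that the result is $[0,0,0,0]$. All these merges produce balanced factors.*

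### 2.2 Fusion procedure

We take five photons from $A$ and five from $B$, and proceed in five steps:

1. Apply merge I to four pairs, each made of one photon of $A$ and one photon of $B$.
2. Group the four resulting carriers into two pairs, and apply merge II to each pair.
3. Merge one of the two resulting carriers with the fifth photon of $A$, and the other with the fifth photon of $B$, as in Property 3.
4. Merge the last two carriers, as in Property 3.
5. The states $|\phi_h\rangle$ of the last photon are now orthonormal. Measure it in the basis $(|\phi_1\rangle\pm|\phi_3\rangle)/\sqrt2$, $(|\phi_2\rangle\pm|\phi_4\rangle)/\sqrt2$.

The procedure stops if a merge fails. Otherwise, the state before step 5 is
$$
\sum_h \bar D_h\,|\Psi_h\rangle|\phi_h\rangle, \tag{11}
$$
where $\bar D_h$ is the product of the factors of the nine merges. These products are real, known and balanced. Step 5 leaves either $\bar D_1|\Psi_1\rangle\pm\bar D_3|\Psi_3\rangle$ or $\bar D_2|\Psi_2\rangle\pm\bar D_4|\Psi_4\rangle$. By Eq. (5), this is one of the states (3), with a known sign.

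By Property 2, each merge succeeds with probability at least $R/(R+1)$ whatever happened before it. The merges within a step can run in parallel. We have thus proved our main result.

**Property 4 (ten-photon fusion).** *For every $R\ge1$, there is a linear-optical logical Bell measurement on two five-photon repetition codes that uses no ancillary photon and at most $4R+1$ detection rounds. For every input state, it succeeds with probability*
$$
P\ \ge\ \Big(\frac{R}{R+1}\Big)^{9}\ \ge\ 1-\frac{9}{R+1}. \tag{12}
$$
*Each success is an exact projection onto a known logical Bell state.*

On/off detectors are sufficient. Two photons that reach the same detector look like one, but the procedure then runs out of photons before its tenth click. Accepting only the runs with ten clicks removes these events.

The failure probability is positive for every finite $R$, as expected from the impossibility of a perfect linear-optical Bell measurement [21]. The gate lies outside the models of Refs. [8, 9], since it is adaptive and its detections involve carriers built from many code photons. Property 4 shows that the bound $1-2^{-m}$ does not extend to general linear optics with feed-forward.

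### 2.3 Other encodings

For $m>5$, we measure the surplus photons in the $X$ basis, which only introduces known signs. For $m=3$ and $m=4$, Appendix B gives success probabilities that approach
$$
\frac{2+\sqrt3}{4}\approx0.933\qquad\text{and}\qquad\frac{6+\sqrt3}{8}\approx0.967, \tag{13}
$$
in place of $7/8$ and $15/16$. The value $1-2^{-m}$ is therefore exceeded for every $m\ge3$.

The result also applies to any CSS code that encodes one qubit and has distance at least five. Write its codewords as $\sum_{c\in C+z\ell}|c\rangle$ for $z=0,1$, where $\ell$ has minimum weight in the coset $C+\ell$. The only strings of $C\cup(C+\ell)$ supported within the support of $\ell$ are $0$ and $\ell$, since any other would give a lighter element of $C+\ell$.

Measuring all the other photons in the $Z$ basis therefore leaves $|w\rangle$ for $z=0$ and $|w+\ell\rangle$ for $z=1$, with equal amplitudes and a known string $w$. Up to known bit flips, this is a repetition code of length at least five. Property 4 then applies to two such blocks.

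### 2.4 Photon loss

Suppose that every photon is detected with probability $\eta$, independently of its mode. A run with ten clicks has lost no photon, so loss is heralded and the accepted outcomes remain exact. If each round of storage has an additional uniform transmission $\eta_s$, then
$$
P\ \ge\ \eta^{10}\,\eta_s^{40R}\,\Big(\frac{R}{R+1}\Big)^9, \tag{14}
$$
because at most ten photons are stored for at most $4R$ rounds.

With ideal storage, $P$ approaches $\eta^{10}$. For $\eta=1-\epsilon$, the limiting failure probability is at most $10\epsilon$. By contrast, optimizing Eq. (1) over $m$ gives $2\epsilon\log_2(1/\epsilon)$ to leading order as $\epsilon\to0$.

Still with ideal storage, the best of our gates for $m=3,4,5$ beats Eq. (1), optimized over $m$, whenever
$$
\eta>\sqrt{3(2-\sqrt3)}\approx0.897. \tag{15}
$$
Indeed, a pairwise gate with $m\ge3$ is beaten by our gate with $\min(m,5)$ photons per vertex. The pairwise gate with $m=2$ is beaten by our three-photon gate when $\frac{2+\sqrt3}{4}\eta^2>\frac34$, which is Eq. (15). In this range, $m=1$ is worse than $m=2$.

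The assumption on storage is demanding. The bound (12) exceeds $31/32$ only when $R$ is a few hundred, so the ten-photon gate needs delay lines and switches of very low loss. Appendix C shows that a smaller gain is available with a single feed-forward step.

## 3 Examples of graph state generation

### 3.1 Arbitrary graph states

As shown in Ref. [6], one emitter can produce any redundantly-encoded linear cluster state
$$
\sum_{x_0,\dots,x_L}(-1)^{\sum_{j}x_jx_{j+1}}\bigotimes_j|x_j\rangle^{\otimes n_j}, \tag{16}
$$
for arbitrary photon numbers $n_j\ge1$ and up to known Pauli corrections. The boosted gate of Ref. [6] adds an edge between two vertices, whereas a Bell measurement identifies them. We therefore use the known construction of graph states from trails, which are walks that repeat no edge (see Ref. [22], and Ref. [23] for the optimization of fusion counts).

Let $G=(V,E)$ be a connected graph with at least one edge and with $2\nu$ vertices of odd degree. By Euler's theorem, its edges can be partitioned into $T=\max(1,\nu)$ trails. We emit one state (16) for each trail. This produces $|E|+T$ logical vertices, each of which is a copy of a vertex of $G$.

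We then link the copies of each vertex in a chain of fusions, which takes $F=|E|+T-|V|$ fusions in total. Each copy carries five photons for every fusion it takes part in. One copy of each vertex carries one more photon, which is kept.

By Eq. (3), a successful fusion fixes the parity of two copies and adds a known phase that is linear in their values. After all the fusions, every copy of $v$ has the value $x_v$ of the kept photon, up to a known bit flip. The total phase is then $\sum_{uv\in E}x_ux_v$, plus known linear and constant terms. The linear terms are removed by $Z$ gates.

**Property 5.** *A single emitter and linear optics produce the graph state $|G\rangle$ from $|V|+10F$ photons, with probability at least $1-9F/(R+1)$.*

The photon number does not depend on the target failure probability $\delta$, which is reached with $R\ge9F/\delta$. With pairwise boosting, the same $\delta$ requires about $2\log_2(F/\delta)$ photons per fusion.

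### 3.2 Ring and 2D cluster states

A $k$-qubit ring is a single closed trail, so $F=1$. It can be generated from $k+10$ photons with a failure probability of at most $9/(R+1)$.

An $n_1\times n_2$ cluster state with $n_1,n_2\ge3$ has $2n_1n_2-n_1-n_2$ edges and $2(n_1+n_2-4)$ vertices of odd degree. Hence $F=n_1n_2-4$, and fewer than eleven photons are emitted per qubit of the cluster, whatever its size.

## 4 Conclusion

We have shown that two five-photon repetition codes can be measured in the Bell basis with a failure probability as small as desired, using only linear optics and feed-forward. The familiar value $1-2^{-m}$ is a limit of fusing photons in pairs, and general adaptive measurements exceed it for every $m\ge3$. For emitter-based graph state generation, the number of photons per fusion no longer has to grow with the size of the graph or with the target success probability.

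The cost is moved to the number of detection rounds, and the gate heralds loss without tolerating it. We have not shown that five photons per vertex are necessary, nor that the $1/R$ scaling is optimal. Whether a static Bell measurement can exceed $1-2^{-m}$ also remains open. The effect of partial distinguishability and of errors in the interferometers would have to be quantified before the gate is used in a fault-tolerant architecture.

## A Comparison with other fusion schemes

### A.1 Encoded and ancilla-assisted schemes

Table 2 compares the lossless success probabilities at equal photon number. The third column is obtained by trying $m-2$ pairwise fusions and then, if they all fail, the numerically optimized gate of Ref. [11]. Its successful outcomes need not be Bell projections.

**Table 2.** Success probability with $m$ photons per vertex.

| $m$ | Pairwise [5, 6, 8, 9] | Using Ref. [11] | This work, $R\to\infty$ |
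|---|---|---|---|
| 3 | $0.875$ | $0.906$ | $0.933$ |
| 4 | $0.938$ | $0.953$ | $0.967$ |
| $\ge5$ | $1-2^{-m}$ | $1-\frac34\,2^{-m}$ | $1$ |

The ancilla-assisted schemes of Refs. [3, 4] act on unencoded qubits and use of order $1/\delta$ photons to reach a failure probability $\delta$. The scheme of Ref. [18] reaches $1-1/d$ with two photons, but these must already carry $d$-dimensional entanglement.

### A.2 Repeat-until-success scheme

The repeat-until-success gate [24] succeeds with probability $\eta^2/(2-\eta^2)$ [6], which is larger than $\eta^{10}$ for $0<\eta<1$. It requires two matter qubits that remain available during the whole fusion and emit further photons on demand, with no bound on their number. Our gate, like that of Ref. [6], acts on photons that have already been emitted. We claim no improvement when the two matter qubits are available.

## B Three and four photons per vertex

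We use two standard settings of the type II fusion gate on one pair of photons [1]. In the first, it projects onto the two Bell states of a chosen parity $x\oplus y$ and fails on the other parity. In the second, it projects onto the two Bell states with $XX=-1$, and a failure measures both photons in the $X$ basis.

For $m=3$, we set one pair aside. We apply merge I twice and merge II once to the other four photons. Up to a quarter turn, the resulting carrier has the matrix $[\frac12,0,\frac12,0]$.

Let $c=\cos(\pi/12)$ and $d=\sin(\pi/12)$, so that $2cd=\frac12$. The four vectors
$$
\tfrac1{\sqrt2}(c,d,sc,sd),\qquad \tfrac1{\sqrt2}(d,c,sd,sc),\qquad s=\pm1, \tag{17}
$$
satisfy $\sum pp^T=[\frac12,0,\frac12,0]$. We apply the interferometer of Property 1 and detect the photon. This multiplies the branches by the entries of one of the vectors (17), which are balanced.

We guess the parity of corners 1 and 3 after an outcome of the first kind, and that of corners 2 and 4 otherwise. The guess is correct with probability $c^2$ in every branch. The branches are orthogonal because of the pair set aside, so the guess is correct with probability $c^2$ for every input.

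Finally, we fuse the last pair in the first setting, choosing the guessed parity. This completes the Bell measurement exactly when the guess is correct, and heralds a failure otherwise. Therefore
$$
P\ \ge\ \Big(\frac R{R+1}\Big)^3\,\frac{2+\sqrt3}{4}. \tag{18}
$$

For $m=4$, we first fuse one pair in the second setting. With probability $\frac12$ it succeeds, and $X$ measurements of the other photons complete the Bell measurement. Otherwise, it introduces only known signs, and we run the three-photon gate. The limiting failure probability is $d^2/2=(2-\sqrt3)/8$, which gives the second value in Eq. (13).

## C A gate with a single feed-forward step

Weak taps are not needed to exceed $1-2^{-m}$. Here we use the suppression law of Fourier interferometers [25] as an identity test, in the spirit of Ref. [26], with number-resolving detectors.

Let $m=3n+1$, and set one pair aside. We split the other photons into $2n$ triples. Half of the triples contain two photons of $A$ and one of $B$, and the other half the reverse. Each triple enters a three-port Fourier interferometer that acts identically on both rails. The outputs are detected in the $X$ basis.

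Flipping both $x$ and $y$ applies $X$ to the three photons. This commutes with the interferometer and multiplies the amplitude of a detection pattern by $(-1)^{N_-}$, where $N_-$ is the number of photons found in $|-\rangle$. Every pattern thus gives balanced factors, with a known sign between opposite corners.

Let $K$ be the sum modulo 3 of the output port labels of the three photons. The interferometer maps the cyclic shift $S$ of its input ports to the phase $e^{2\pi iK/3}$, so
$$
\Pr(K=0)=\tfrac13\langle 1+S+S^2\rangle. \tag{19}
$$
If $x=y$, the triple is invariant under $S$ and $K=0$ with certainty. If $x\ne y$, both shifted states are orthogonal to the input and $\Pr(K=0)=\frac13$.

If some triple gives $K\ne0$, the even branches have been eliminated. Measuring the last pair in the $X$ basis then completes the Bell measurement. If all triples give $K=0$, we fuse the last pair in the first setting of Appendix B, choosing even parity.

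The gate fails only if $x\neq y$ and all $2n$ triples give $K=0$. For equiprobable Bell states, its success probability is
$$
P=1-\tfrac12\,9^{-n}, \tag{20}
$$
compared with $1-\frac12\,8^{-n}$ for pairwise fusions. With four photons per vertex, this is $17/18$ in place of $15/16$.
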